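\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[]{A counting proof that indicators determine Tambara-Yamagami categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Basak and Johnson that a Tambara-Yamagami category is
determined by two sequences of sums of higher Frobenius-Schur indicators.
Suitable quotients of indicators turn out to be Gauss sums of the underlying bilinear form.
By Fourier inversion, these sums and the group determine the number of tuples of group elements
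with any given Gram matrix, and these numbers determine the form.
The proof uses neither the classification of forms on finite abelian groups nor the values of
the classical quadratic Gauss sums.
\end{abstract}
\maketitle

\section{Introduction}
\label{section-introduction}

A fusion category (see \cite{ENO}) is usually not determined by its fusion rules, so one looks for
computable invariants that detect the associativity constraint.
The higher Frobenius-Schur indicators of Ng and Schauenburg \cite{NS} are invariants of this kind.
They are complex numbers $\nu_k(V)$, defined for each object $V$ of a spherical fusion category and
each integer $k \geq 1$. The Tambara-Yamagami categories ($\op{TY}$-categories) make a good test of
their strength, because many of these categories share the same fusion rules.
\par
Shimizu \cite{S} computed the indicators of all $\op{TY}$-categories and observed that they separate
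the ones built from finite vector spaces.
Turaev and Vainerman \cite{TV} proved that a $\op{TY}$-category built from a group of odd order is determined by its
state-sum invariants; they used lens spaces, whose invariants are weighted sums of indicators.
Basak and Johnson \cite{BJ} then showed that the indicators separate all $\op{TY}$-categories.
The same question for near-group categories is studied in \cite{T}.
The purpose of this article is to give a simpler proof of the theorem of Basak and Johnson.
\par
Let $G$ be a finite abelian group, written additively, and put $\be(t) = e^{2 \pi i t}$.
Tambara and Yamagami \cite{TY} construct a fusion category $\op{TY}(G,b,\tau)$ from a square root
$\tau$ of $\abs{G}^{-1}$ and a non-degenerate symmetric bilinear form $b : G \times G \to \QQ/\ZZ$, or
equivalently the bicharacter $\chi = \be(-b)$.
Its set of simple objects is $G \sqcup \{m\}$, and its fusion rules are
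\begin{equation*}
x \otimes y = x + y, \qquad x \otimes m = m \otimes x = m, \qquad m \otimes m = \bigoplus_{z \in G} z
\qquad (x, y \in G).
\end{equation*}
We always use the canonical spherical structure, for which $\op{pdim}(x) = 1$ for $x \in G$ and
$\op{pdim}(m) = \abs{G}^{1/2}$. An isometry $(G,b) \simeq (G',b')$ induces an equivalence
$\op{TY}(G,b,\tau) \simeq \op{TY}(G',b',\tau)$ of spherical categories, by relabeling the simple objects
(see \cite{S}, section 3.1, for the defining data).

\begin{theorem}[Basak and Johnson \cite{BJ}]
\label{t-main}
Two $\op{TY}$-categories $\cC$ and $\cC'$ are equivalent as spherical fusion categories provided that, for every $k \geq 1$,
\begin{equation*}
\sum_{V \in \op{Irr}(\cC)} \nu_k(V) = \sum_{V \in \op{Irr}(\cC')} \nu_k(V)
\text{\; and \;}
\sum_{V \in \op{Irr}(\cC)} \op{pdim}(V) \nu_k(V) = \sum_{V \in \op{Irr}(\cC')} \op{pdim}(V) \nu_k(V).
\end{equation*}
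\end{theorem}

The two sums easily yield $G$, $\tau$ and the numbers $\nu_k(m)$; the problem is to recover $b$.
The proof in \cite{BJ}, which is the only earlier proof known to us, chooses a quadratic refinement of $b$,
decomposes it according to Wall's classification \cite{W}, and evaluates Gauss sums on each type of
irreducible summand. A case analysis separates the contributions of the different primes, and at the
prime $2$ the proof concludes by quoting the complete system of invariants of Kawauchi and Kojima \cite{KK}.
\par
Our proof needs none of these ingredients. It has two steps, both concerning the sums
\begin{equation*}
S_b(a) = \sum_{x \in G} \be( a\, b(x,x)) \qquad (a \in \ZZ).
\end{equation*}
First, one substitution in Shimizu's formula for the indicators shows that
\begin{equation*}
\nu_{2k+2}(m)/\nu_{2k}(m) = \tau\, S_b\bigl( k(k+1)/2 \bigr) \text{\; whenever $k$ is prime to $\abs{G}$.}
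\end{equation*}
Up to Galois conjugation, every $S_b(a)$ occurs on the right. The second step is the following theorem.

\begin{theorem}
\label{t-forms}
Let $b$ and $b'$ be non-degenerate symmetric bilinear forms on a finite abelian group $G$.
If $S_b(a) = S_{b'}(a)$ for all $a \in \ZZ$, then $(G,b) \simeq (G,b')$.
\end{theorem}

This statement is not new: it can be deduced from \cite{W} and \cite{KK}, and for $2$-groups it
is essentially the completeness of the Kawauchi-Kojima invariants. We prove it from scratch by counting.
Consider the number of $n$-tuples in $G$ with a given Gram matrix, as a function of the matrix.
Its Fourier coefficients are Gauss sums indexed by quadratic forms $Q$ in $n$ variables.
Completing squares in $Q$ expresses them in terms of $G$ and the numbers $S_b(a)$.
So $b$ and $b'$ have the same Gram matrices, and this gives an isometry at once.
\par
The individual tools are familiar. Recognizing a finite structure by counting maps into it is an idea
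of Lov\'asz \cite{L}, and counting representations of a form by means of Gauss sums is standard in the
theory of local densities. The Gauss sums indexed by $Q$ occur as abelian quantum invariants of
$3$-manifolds \cite{MOO}, \cite{D}, and Deloup and Gille \cite{DG} showed that such invariants classify
linking pairings; our lemma \ref{l-count} is a statement of this type.
The contribution of this article is the route from the indicators to the isometry.
\par
Section \ref{section-forms} fixes notation and recalls how to complete squares over the $p$-adic integers.
Theorem \ref{t-forms} is proved in section \ref{section-Gauss}, the formula for the quotients in section
\ref{section-indicators}, and theorem \ref{t-main} in section \ref{section-main}.
Beyond the construction of the categories and elementary algebra, the only result that we take without proof is Shimizu's
computation of the indicators (theorem \ref{t-Shimizu}), which is also the starting point of \cite{BJ}.

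\section{Bilinear forms and $p$-adic quadratic forms}
\label{section-forms}

{\bf Definition.} For a finite abelian group $G$ we write $G[d] = \{ x \in G \colon dx = 0 \}$.
Suppose that $G$ is a $p$-group and that $b$ is a symmetric bilinear form on $G$.
Then $G$ and the $p$-primary part of $\QQ/\ZZ$, where $b$ takes its values, are modules over the ring $\ZZ_p$
of $p$-adic integers. A {\it quadratic form} over $\ZZ_p$ is a polynomial
$Q = \sum_{i \leq j} c_{ij} t_i t_j \in \ZZ_p[t_1, \dotsc, t_n]$. For $x \in G^n$ put
\begin{equation*}
Q[x] = \sum_{i \leq j} c_{ij}\, b(x_i, x_j), \text{\; and let \;} S_b(Q) = \sum_{x \in G^n} \be( Q[x] ).
\end{equation*}
The coefficients $c_{ij}$ only matter modulo $\abs{G}$, and $S_b(a t^2) = S_b(a)$.
\par
The map $Q \mapsto Q[x]$ is linear, and since $b$ is symmetric it sends a product $\ell \ell'$ of linear forms to
$b(\ell(x), \ell'(x))$. Hence $(Q \circ M)[x] = Q[Mx]$ for $M \in \op{GL}_n(\ZZ_p)$, and $M$ permutes $G^n$.
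Writing $Q_1 \bot Q_2$ for a sum of forms in disjoint sets of variables, we therefore have
\begin{equation}
\label{eq-rules}
S_b(Q \circ M) = S_b(Q) \text{\; and \;} S_b(Q_1 \bot Q_2) = S_b(Q_1) S_b(Q_2).
\end{equation}
\par
The next lemma is classical; see \cite{CS}, chapter 15, section 4.4. The appendix of \cite{BJ} adapts the same
algorithm to decompose $b$, whereas we only need it for $Q$.

\begin{lemma}
\label{l-split}
After a substitution in $\op{GL}_n(\ZZ_p)$, a quadratic form over $\ZZ_p$ is a sum, in disjoint variables,
of forms $a t^2$ and, only if $p = 2$, forms $d(a s^2 + st + c t^2)$, where $a, c, d \in \ZZ_p$.
\end{lemma}

\begin{proof}
Write the form as $\tfrac{1}{2} \sum_{i,j} B_{ij} t_i t_j$ with $B$ symmetric. We may assume $B \neq 0$, and by induction it is
enough to split off one block. Let $d$ be an entry of $B$ of least valuation, so that $d$ divides every entry.
If $d$ can be chosen on the diagonal, use it to clear the rest of its row and column.
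Otherwise we may assume that $d = B_{12}$ and $B_{11}, B_{22} \in pd\,\ZZ_p$.
If $p$ is odd, adding the second basis vector to the first produces the diagonal entry
$B_{11} + 2d + B_{22}$, which has the same valuation as $d$, and we are back in the first case.
If $p = 2$, the upper left block of $B$ is
$d \bigl( \begin{smallmatrix} 2a & 1 \\ 1 & 2c \end{smallmatrix} \bigr)$ with $a, c \in \ZZ_2$.
Its columns span $d\,\ZZ_2^2$, because $4ac - 1$ is a unit. So this block can be used to clear the rest of the first
two rows and columns.
\end{proof}

\section{Bilinear forms on a finite abelian group are determined by Gauss sums}
\label{section-Gauss}

We first show that the binary forms in lemma \ref{l-split} see only the group $G$, and not the form $b$.
The method is the usual reduction of a Gauss sum along an isotropic subgroup, as in the proof of Milgram's formula
in \cite{MH}, appendix 4.

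\begin{lemma}
\label{l-binary}
Let $b$ be a non-degenerate symmetric bilinear form on a finite abelian $2$-group $G$.
Let $Q = d(a s^2 + st + c t^2)$ with $a, c, d \in \ZZ$, and let $D = \abs{G} \abs{G[d]}$.
Then $S_b(Q) = D$ if $D$ is a square, and $S_b(Q) = (-1)^{ac} D$ otherwise.
\end{lemma}

\begin{proof}
The form $\beta = d b$ has radical $G[d]$. Choose a subgroup $H$ maximal subject to $\beta(H,H) = 0$,
and let $K = \{ x \in G \colon \beta(x,H) = 0 \}$. Then $G[d] \subseteq H \subseteq K$, and $\beta$ gives a perfect pairing of
$H/G[d]$ with $G/K$. So $\abs{H} \abs{K} = D$.
\par
By maximality, every $x \in K$ with $\beta(x,x) = 0$ lies in $H$.
If $x \in K$ and $4x \in H$, then $\beta(2x,2x) = \beta(4x,x) = 0$, so $2x \in H$.
Thus the $2$-group $K/H$ has no element of order $4$, that is, $2K \subseteq H$.
It follows that $2\beta$ vanishes on $K \times K$, so $x \mapsto \beta(x,x)$ is a homomorphism
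$K \to \tfrac{1}{2} \ZZ/\ZZ$ with kernel $H$. In particular $\abs{K/H} \leq 2$.
\par
For $x, y \in G$ and $h, h' \in H$ we have
\begin{equation*}
Q[x + h, y + h'] = Q[x,y] + \beta(h, 2ax + y) + \beta(h', x + 2cy).
\end{equation*}
So the coset $(x,y) + H^2$ contributes $0$ to $S_b(Q)$ unless $2ax + y$ and $x + 2cy$ both lie in $K$.
Since $4ac - 1$ is odd, this condition is equivalent to $x, y \in K$. Therefore
\begin{equation*}
S_b(Q) = \abs{H}^2 \sum_{x, y \in K/H} \be(Q[x,y]).
\end{equation*}
If $K = H$, this equals $\abs{H}^2 = D$. Otherwise $D = 2 \abs{H}^2$ is not a square, and the last sum is
$1 + (-1)^a + (-1)^c + (-1)^{a + 1 + c} = 2(-1)^{ac}$.
\end{proof}

\begin{lemma}
\label{l-count}
Let $b$ and $b'$ be non-degenerate symmetric bilinear forms on a finite abelian $p$-group $G$.
If $S_b(Q) = S_{b'}(Q)$ for every quadratic form $Q$ over $\ZZ_p$, then $(G,b) \simeq (G,b')$.
\end{lemma}

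\begin{proof}
Let $g_1, \dotsc, g_n$ generate $G$. Let $W$ be the finite additive group of symmetric $n \times n$ matrices with entries in
$\abs{G}^{-1} \ZZ/\ZZ$. For $w \in W$, let $\mu_b(w)$ be the number of $x \in G^n$ such that $b(x_i,x_j) = w_{ij}$ for all $i, j$.
Every character of $W$ has the form $w \mapsto \be( \sum_{i \leq j} c_{ij} w_{ij})$ with $c_{ij} \in \ZZ$, and
\begin{equation*}
\sum_{w \in W} \mu_b(w)\, \be\Bigl( \sum_{i \leq j} c_{ij} w_{ij} \Bigr) = S_b\Bigl( \sum_{i \leq j} c_{ij} t_i t_j \Bigr).
\end{equation*}
So $\mu_b$ and $\mu_{b'}$ have the same Fourier transform, and hence $\mu_b = \mu_{b'}$. In particular there exist
$g'_1, \dotsc, g'_n \in G$ with $b'(g'_i, g'_j) = b(g_i, g_j)$ for all $i, j$.
\par
If $\sum_i r_i g'_i = 0$ with $r_i \in \ZZ$, then $b( \sum_i r_i g_i, g_j) = 0$ for all $j$, so $\sum_i r_i g_i = 0$ by
non-degeneracy. Thus $g'_i \mapsto g_i$ defines a homomorphism from the subgroup
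$\langle g'_1, \dotsc, g'_n \rangle$ onto $G$. Since $G$ is finite, this subgroup is all of $G$ and the homomorphism is bijective.
By construction it carries $b'$ to $b$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t-forms}]
The Sylow subgroups $G_p$ of $G$ are mutually orthogonal for any bilinear form.
Let $b_p$ be the restriction of $b$ to $G_p$, and let $r = \abs{G/G_p}$.
Then $S_b(ra) = r S_{b_p}(ra)$, and $ra$ runs through all residues modulo $\abs{G_p}$ as $a$ varies.
So the hypothesis passes to each $G_p$, and we may assume that $G$ is a $p$-group.
\par
By lemma \ref{l-split} and equation \eqref{eq-rules}, each $S_b(Q)$ is a product of factors $S_b(a)$ and of factors
computed in lemma \ref{l-binary}, according to a splitting that depends only on $Q$.
Neither kind of factor changes when $b$ is replaced by $b'$. Now apply lemma \ref{l-count}.
\end{proof}

\section{Gauss sums as quotients of indicators}
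\label{section-indicators}

Fix a category $\op{TY}(G,b,\tau)$. For $k \geq 1$ let
\begin{equation*}
Y_k = \Bigl\{ y \in G^k \colon \sum_i y_i = 0 \Bigr\}, \qquad
P_k(y) = \sum_{i < j} b(y_i, y_j), \qquad
Z_k = \sum_{y \in Y_k} \be( -P_k(y) ).
\end{equation*}
In this notation Shimizu's formulae read as follows.

\begin{theorem}[\cite{S}, theorems 3.2 and 3.4]
\label{t-Shimizu}
Let $k \geq 1$. For $x \in G$, the indicator $\nu_k(x)$ is $1$ if $kx = 0$ and is $0$ otherwise. Moreover
\begin{equation*}
\nu_{2k}(m) = \op{sign}(\tau)^k \abs{G}^{-(k-1)/2} Z_k.
\end{equation*}
In particular $\nu_2(m) = \op{sign}(\tau)$.
\end{theorem}

The group $Y_k$ is the tensor product of $G$ with the root lattice $A_{k-1}$. The substitution in the next proof is the
Gram-Schmidt step that splits $A_{k-1}$ off from $A_k$ when $k$ is invertible.
The non-vanishing assertion is a special case of \cite{S}, theorem 3.5, but we include its proof.

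\begin{lemma}
\label{l-quotient}
Let $k \geq 1$ be prime to $\abs{G}$. Then $\nu_{2k}(m) \neq 0$ and
\begin{equation*}
\nu_{2k+2}(m) = \tau\, S_b\bigl( k(k+1)/2 \bigr)\, \nu_{2k}(m).
\end{equation*}
\end{lemma}

\begin{proof}
Multiplication by $k$ is bijective on $G$, so $(y,x) \mapsto (y_1 + x, \dotsc, y_k + x, -kx)$ is a bijection from
$Y_k \times G$ to $Y_{k+1}$. When $P_{k+1}$ is evaluated at this point, the terms involving both $x$ and $y$ add up to a multiple of
$b( \sum_i y_i, x) = 0$. What remains is
\begin{equation*}
P_k(y) + \tfrac{k(k-1)}{2}\, b(x,x) - k^2\, b(x,x) = P_k(y) - \tfrac{k(k+1)}{2}\, b(x,x).
\end{equation*}
Hence $Z_{k+1} = S_b( k(k+1)/2 ) Z_k$, and the formula follows from theorem \ref{t-Shimizu}.
\par
For $y, z \in Y_k$ we have $P_k(y+z) - P_k(y) - P_k(z) = \sum_{i \neq j} b(y_i,z_j) = -\sum_i b(y_i,z_i)$. So
\begin{equation*}
\abs{Z_k}^2 = \sum_{y, z \in Y_k} \be\bigl( P_k(y) - P_k(y+z) \bigr)
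= \sum_{z \in Y_k} \be( -P_k(z)) \sum_{y \in Y_k} \be\Bigl( \sum_i b(y_i,z_i) \Bigr).
\end{equation*}
The inner sum is the sum of a character of $Y_k$. Suppose this character is trivial. Taking $y$ with entries $g$ and $-g$ in places
$i$ and $j$, and $0$ elsewhere, gives $b(g, z_i - z_j) = 0$ for all $g \in G$. So the $z_i$ are all equal, whence $k z_1 = 0$ and $z = 0$.
Thus only $z = 0$ contributes, and $\abs{Z_k}^2 = \abs{Y_k} \neq 0$.
\end{proof}

\begin{lemma}
\label{l-all-sums}
Let $m$ and $m'$ be the simple objects outside $G$ of $\op{TY}(G,b,\tau)$ and $\op{TY}(G,b',\tau)$.
If $\nu_{2k}(m) = \nu_{2k}(m')$ for all $k \geq 1$, then $S_b(a) = S_{b'}(a)$ for all $a \in \ZZ$.
\end{lemma}

\begin{proof}
Fix $a$, and let $N = \abs{G} = \prod p^e$ be the prime factorization. Choose $j \geq 1$ with
$j \equiv \gcd(a,p^e) \bmod p^e$ for each prime $p$ dividing $N$, and put $k = 2j - 1$.
Since $j$ is $0$ or $1$ modulo each such $p$, the integer $k$ is prime to $N$.
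As $k(k+1)/2 = jk$, lemma \ref{l-quotient} gives $S_b(jk) = S_{b'}(jk)$.
\par
Modulo each $p^e$, both $a$ and $jk$ are unit multiples of $\gcd(a,p^e)$. So $a \equiv u jk \bmod N$ for some $u$ prime to $N$.
The automorphism $\be(1/N) \mapsto \be(u/N)$ of the field $\QQ(\be(1/N))$ sends $S_b(jk)$ to $S_b(a)$ and $S_{b'}(jk)$ to $S_{b'}(a)$.
\end{proof}

\section{The indicator sums determine a Tambara-Yamagami category}
\label{section-main}

It remains to extract $G$, $\tau$ and the numbers $\nu_k(m)$ from the two sums. This is done much as in \cite{BJ}, section 5,
except that we read off $\abs{G}$ from the case $k = 2$.

\begin{proof}[Proof of theorem \ref{t-main}]
Let $\cC = \op{TY}(G,b,\tau)$. By theorem \ref{t-Shimizu}, the two sums attached to $\cC$ are
\begin{equation*}
U_k = \abs{G[k]} + \nu_k(m) \text{\; and \;} T_k = \abs{G[k]} + \abs{G}^{1/2} \nu_k(m).
\end{equation*}
Since $\nu_2(m) = \pm 1$, we have $\abs{T_2 - U_2} = \abs{G}^{1/2} - 1$, so the sums determine $\abs{G}$.
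They then determine every $\nu_k(m)$, which equals $(T_k - U_k)/(\abs{G}^{1/2} - 1)$ if $\abs{G} > 1$ and equals $U_k - 1$ if $\abs{G} = 1$.
Hence they determine $\tau = \nu_2(m) \abs{G}^{-1/2}$ and all the numbers $\abs{G[k]} = U_k - \nu_k(m)$.
These numbers determine the finite abelian group $G$ up to isomorphism.
\par
We may therefore assume that $\cC' = \op{TY}(G,b',\tau)$, and we know that $\nu_k(m) = \nu_k(m')$ for all $k \geq 1$.
Lemma \ref{l-all-sums} gives $S_b(a) = S_{b'}(a)$ for all $a$, and theorem \ref{t-forms} gives $(G,b) \simeq (G,b')$.
So $\cC \simeq \cC'$ as spherical fusion categories.
\end{proof}

\begin{thebibliography}{MOO}

\bibitem[BJ]{BJ} T. Basak and R. Johnson,
{\it Indicators of Tambara-Yamagami categories and Gauss sums},
Algebra Number Theory {\bf 9} (2015), 1793--1823; arXiv:1405.7950.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane,
{\it Sphere packings, lattices and groups}, third edition, Springer, 1999.

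\bibitem[D]{D} F. Deloup,
{\it Linking forms, reciprocity for Gauss sums and invariants of 3-manifolds},
Trans. Amer. Math. Soc. {\bf 351} (1999), 1895--1918.

\bibitem[DG]{DG} F. Deloup and C. Gille,
{\it Abelian quantum invariants indeed classify linking pairings},
J. Knot Theory Ramifications {\bf 10} (2001), 295--302.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik,
{\it On fusion categories}, Ann. of Math. (2) {\bf 162} (2005), 581--642.

\bibitem[KK]{KK} A. Kawauchi and S. Kojima,
{\it Algebraic classification of linking pairings on 3-manifolds},
Math. Ann. {\bf 253} (1980), 29--42.

\bibitem[L]{L} L. Lov\'asz,
{\it Operations with structures}, Acta Math. Acad. Sci. Hungar. {\bf 18} (1967), 321--328.

\bibitem[MH]{MH} J. Milnor and D. Husemoller,
{\it Symmetric bilinear forms}, Springer, 1973.

\bibitem[MOO]{MOO} H. Murakami, T. Ohtsuki and M. Okada,
{\it Invariants of three-manifolds derived from linking matrices of framed links},
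Osaka J. Math. {\bf 29} (1992), 545--572.

\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg,
{\it Higher Frobenius-Schur indicators for pivotal categories},
in: Hopf algebras and generalizations, Contemp. Math. {\bf 441}, Amer. Math. Soc., 2007, 63--90.

\bibitem[S]{S} K. Shimizu,
{\it Frobenius-Schur indicators in Tambara-Yamagami categories},
J. Algebra {\bf 332} (2011), 543--564. Numbering as in arXiv:1005.4500.

\bibitem[TY]{TY} D. Tambara and S. Yamagami,
{\it Tensor categories with fusion rules of self-duality for finite abelian groups},
J. Algebra {\bf 209} (1998), 692--707.

\bibitem[T]{T} H. Tucker,
{\it Frobenius-Schur indicators for near-group and Haagerup-Izumi fusion categories},
arXiv:1510.05696.

\bibitem[TV]{TV} V. Turaev and L. Vainerman,
{\it The Tambara-Yamagami categories and 3-manifold invariants},
Enseign. Math. (2) {\bf 58} (2012), 131--146.

\bibitem[W]{W} C. T. C. Wall,
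{\it Quadratic forms on finite groups, and related topics},
Topology {\bf 2} (1963), 281--298.

\end{thebibliography}
\end{document}
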